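\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}
\title{Riemann-Hilbert approach to the fifth-order nonlinear Schr\"odinger equation with linear inhomogeneities and nonzero boundary conditions: zeros of any order and a sharp completeness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inhomogeneous fifth-order nonlinear Schr\"odinger (ifoNLS) equation on a nonzero background, keeping the linear dependence of its coefficients on $x$. The spectral parameter and the branch points then move in time, and in a suitable uniformization coordinate this motion is a rigid rotation. We first obtain globally regular determinant solutions for zeros of arbitrary orders. We then prove that these solutions are complete. If the angle of rotation over a time interval exceeds $\pi/2$, every solution that satisfies the boundary conditions on that interval is reflectionless, has finitely many eigenvalues and is given by the determinant formula. Nothing is assumed about its scattering data. The angle is sharp: on every open interval with angle at most $\pi/2$ we construct solutions with nonzero reflection.
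\end{abstract}
\begin{keyword}
Inhomogeneous fifth-order nonlinear Schr\"odinger equation \sep Nonzero boundary conditions \sep Nonisospectral flow \sep Zeros of arbitrary order \sep Riemann-Hilbert problem
\end{keyword}
\end{frontmatter}

\section{Introduction}

Waves in nonuniform media lead to nonlinear Schr\"odinger (NLS) equations with variable coefficients. Integrability can survive a linear dependence on $x$ if the spectral parameter is allowed to depend on time \cite{CD,LB,BZM}. From a deformed Heisenberg ferromagnet, Radha and Kumar \cite{RK} obtained the ifoNLS equation
\begin{gather}
iu_t-i\epsilon K[u]+(fu)_{xx}+2u(f|u|^2+w)-i(hu)_x=0,\qquad w_x=m_1|u|^2,\label{eq}\\
K[u]=u_{xxxxx}+10|u|^2u_{xxx}+20\bar uu_xu_{xx}+10(|u_x|^2u)_x+30|u|^4u_x.\notag
\end{gather}
Here $f=m_1x+n_1$, $h=m_2x+n_2$, and $w$ and all constants are real. In \cite{RK} the function $w$ is an integral from $-\infty$, which diverges on a nonzero background. We therefore leave its constant of integration free. A change of this constant is the gauge transformation $(u,w)\mapsto(e^{i\chi(t)}u,\,w+\chi'/2)$.

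Yang, Tian and Li \cite{YTL} treated the case $f=h=1$ with nonzero boundary conditions, following the Riemann-Hilbert (RH) method of \cite{BK,PB}. They gave determinant formulas for reflectionless potentials with simple or double zeros, and asked about higher orders. Darboux solutions of the ifoNLS equation appear in \cite{FTZ}, and a general fifth-order equation with simple and double poles in \cite{WH}. Poles of any order on a nonzero background have since been treated for the NLS equation \cite{YTL2}; see \cite{WFC} for its quartic extension. The RH formulas in these works concern constant coefficients, and the absence of reflection is a hypothesis in all of them. For nonisospectral systems, Darboux transformations are available \cite{Sakh,LZhou}, but they do not tell which solutions they produce.

In this work we treat Eq.~\eqref{eq} with arbitrary $m_1,m_2,n_1,n_2,\epsilon$, and we determine when the determinant formula gives \emph{all} solutions. Let $J\ni0$ be a time interval of positive length. A smooth solution on $\R\times J$ is called \emph{admissible} if there are continuous real functions $\rho>0$, $\kappa$, $\omega_\pm$ on $J$ such that
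\begin{equation}\label{bc}
\big|\partial_x^j\big(u-\rho e^{iS_\pm}\big)\big|\le C(1+|x|)^{-2-\eta},\qquad S_\pm=-2\kappa(t)x+\omega_\pm(t),
\end{equation}
for $\pm x\ge0$ and $0\le j\le5$, with $C,\eta>0$ uniform on compact subsets of $J$. The condition $u(x,0)\to q_\pm$, $|q_\pm|=q_0$, of \cite{YTL} corresponds to $\kappa(0)=0$, $\rho(0)=q_0$.

We shall see that the branch point $\alpha=\kappa+i\rho$ must satisfy
\begin{equation}\label{ric}
\alpha'=p(\alpha),\qquad p(k)=2m_1k^2+m_2k .
\end{equation}
The decisive quantity is the angle through which $\alpha$ turns,
\[
\Theta(J)=\sup_J\arg\alpha-\inf_J\arg\alpha=2|m_1|\int_J\rho\,dt\le\pi .
\]
Our results are as follows.

\begin{thm}\label{T1}
Let $u_0=\rho e^{iS}$ be a plane wave solution of Eq.~\eqref{eq}. Take distinct points $\zeta_j$ of the upper half-plane $\C^+$, orders $\ell_j\ge1$ with finite sum $N$, and vectors $c_j(\zeta)$ holomorphic and nonzero at $\zeta_j$. Define $k_j(t)$, the rows $y_1,y_2$ and the $N\times N$ matrix $\Gamma$ by \eqref{gram} and \eqref{data}. Then $\Gamma$ is positive definite, and
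\begin{equation}\label{sol}
u=u_0-2\,\frac{\det\begin{pmatrix}\Gamma&y_2^\dagger\\ y_1&0\end{pmatrix}}{\det\Gamma},\qquad
w=w_0+m_1\big(y_1\Gamma^{-1}y_1^\dagger-y_2\Gamma^{-1}y_2^\dagger\big)
\end{equation}
is a smooth solution of Eq.~\eqref{eq} for all $x,t$. It satisfies $|u|\le\rho(t)+2\sum_j\ell_j\im k_j(t)$.
\end{thm}

We call \eqref{sol} a \emph{multi-pole solution on $J$} if its data have the form \eqref{multi}. In particular, the $k_j(t)$ stay off the moving cut $[\bar\alpha(t),\alpha(t)]$ for $t\in J$. The plane wave is included as the case $N=0$.

\begin{thm}\label{T2}
Every multi-pole solution on $J$ is admissible and reflectionless at all times in $J$. Conversely, an admissible solution on $J$ is a multi-pole solution, determined up to gauge by $u(\cdot,0)$, if any one of the following holds:
\begin{itemize}
\item[(i)] it is reflectionless at one time;
\item[(ii)] $\Theta(J)>\pi/2$;
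\item[(iii)] $m_1\ne0$, and at one time $u-\rho e^{iS_\pm}$ decays exponentially as $x\to\pm\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Let $\alpha(t)\in\C^+$ solve \eqref{ric}, and let $J$ be open with $\Theta(J)\le\pi/2$. Then there is an admissible solution on $J$ with branch point $\alpha$ that is not reflectionless at any time.
\end{thm}

On an open interval, therefore, the multi-pole solutions exhaust the admissible solutions with branch point $\alpha$ if and only if $\Theta(J)>\pi/2$.

\begin{cor}\label{C}
Let $m_1\neq0$.

(a) Every admissible solution on $J=\R$ with $u(x,0)\to q_\pm$ is a multi-pole solution. If $m_2=0$, the same statement holds for $J=(-T,T)$ exactly when $2|m_1|q_0T>1$. Moreover, for $m_2=0$ the solutions on $\R$ are those with all $\zeta_j\in i(q_0,\infty)$, and they have $q_+=q_-$.

(b) Let a smooth initial datum satisfy \eqref{bc} with exponential convergence. It generates an admissible solution on some interval if and only if it is reflectionless. That solution remains admissible until an eigenvalue first meets the cut, and no longer. A nonzero compactly supported perturbation of a plane wave generates no admissible solution.
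\end{cor}

The solutions considered in \cite{YTL} belong to the case $f=h=1$, $\kappa=0$, with all $\ell_j=1$ or all $\ell_j=2$. The algebra behind Theorem~\ref{T1} adapts known tools: rational dressing \cite{TU}, its form with a Jordan matrix and a Lyapunov equation \cite{Sakh}, and fundamental solutions that are regular at the branch point \cite{BM}. The main contributions are Theorem~\ref{T2}(ii), (iii) and Theorem~\ref{T3}, which are new to our knowledge. When $m_1=0$ the angle vanishes, so this completeness cannot be seen with constant coefficients.

Section 2 contains the direct scattering problem and its time evolution. Section 3 solves the RH problem with zeros of any order. Completeness is proved in Section 4 and sharpness in Section 5, and Section 6 concludes. The appendices treat the Jost functions, the trace formula and the theta condition.

\section{The direct scattering}

\subsection{The Lax pair}

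Let $\sigma_1,\sigma_3$ be the Pauli matrices, and put
\[
\sigma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad U=-ik\sigma_3+Q .
\]
Let $R=-i\sigma_3+\sum_{j\ge1}R_jk^{-j}$ be the formal AKNS series defined by $R_x=[U,R]$ and $R^2=-\I$. It is unique, since the first equation fixes the off-diagonal part of each $R_j$ and the second fixes the diagonal part. The recursion gives
\begin{gather*}
R_1=Q,\qquad 2R_2=i\sigma_3(Q_x+|u|^2),\\
-4(R_3)_{12}=u_{xx}+2|u|^2u,\qquad -32i(R_6)_{12}=K[u].
\end{gather*}
Write $(\cdot)_+$ for the polynomial part in $k$, and set
\[
F=16\epsilon k^5+2fk^2+hk,\quad V=(FR)_++i\sigma_3(w+m_1Q),\quad \D=\partial_t+p(k)\partial_k .
\]
Since $F_x=p$, we find
\begin{align*}
V_x-[U,V]={}&-ip\sigma_3+i\sigma_3(w_x-m_1|u|^2)+2i\sigma_3(m_1Q_x+wQ)+m_2Q\\
&-i[\sigma_3,16\epsilon R_6+2fR_3+hR_2].
\end{align*}
Hence Eq.~\eqref{eq} is equivalent to $\D U=V_x-[U,V]$, the compatibility condition of
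\begin{equation}\label{lax}
\phi_x=U\phi,\qquad \D\phi=V\phi .
\end{equation}
Both matrices are traceless, and $U(\bar k)^\dagger=-U(k)$, $V(\bar k)^\dagger=-V(k)$.

The operator $\D$ is the time derivative along the characteristics
\begin{equation}\label{flow}
k=g_t(\zeta)=\frac{e^{m_2t}\zeta}{1-2m_1\zeta\int_0^te^{m_2t'}dt'} .
\end{equation}
The maps $g_t$ preserve $\C^+$, but a real characteristic can reach infinity in finite time. A solution of \eqref{lax} along a characteristic is called a \emph{joint solution}. We denote by $\Phi(x,t;\zeta)$ the matrix joint solution with $\Phi(0,0;\zeta)=\I$. It has determinant one and is holomorphic in $\zeta$ as long as the characteristic stays finite, in particular in $\C^+$.

\subsection{The background and the uniformization coordinate}

Put $u_0=\rho e^{iS}$, $S=-2\kappa x+\omega(t)$ and $w_0=m_1\rho^2x+\varpi(t)$. Substitution shows that this plane wave solves Eq.~\eqref{eq} exactly when \eqref{ric} holds and
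\begin{equation}\label{phase}
\omega'=2\varpi+n_1(2\rho^2-4\kappa^2)-2n_2\kappa-\epsilon(32\kappa^5-160\kappa^3\rho^2+60\kappa\rho^4).
\end{equation}

\begin{lem}
The function $\alpha=\kappa+i\rho$ of an admissible solution satisfies \eqref{ric}.
\end{lem}
\begin{proof}
By \eqref{bc}, $w=m_1\rho^2x+\varpi_+(t)+o(1)$ as $x\to+\infty$, with $\varpi_+$ continuous. Eq.~\eqref{eq} then gives, locally uniformly in $t$,
\[
u_t/u=\rho^{-1}\im p(\alpha)-2ix\re p(\alpha)+ic(t)+o(1),
\]
where $c$ is real and continuous. Integrate in $t$ and compare the result with \eqref{bc}.
\end{proof}

The gauge factor $e^{iS\sigma_3/2}$ turns the matrix $U$ of the plane wave into
\[
X=-i(k-\kappa)\sigma_3+\rho\sigma_0,\qquad X^2=-\lambda^2\I,\qquad\lambda^2=(k-\alpha)(k-\bar\alpha).
\]
The usual uniformization coordinate is $z=k-\kappa+\lambda$. We use $\nu=(z-i\rho)/(z+i\rho)$ instead, so that
\begin{equation}\label{nu}
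k=\kappa+i\rho\frac{1+\nu^2}{1-\nu^2},\qquad \lambda=\frac{2i\rho\nu}{1-\nu^2},\qquad \nu^2=\frac{k-\alpha}{k-\bar\alpha}.
\end{equation}
The unit disc covers $\C^+$, the unit circle covers the real axis, and the imaginary axis covers the cut. The points $\nu=\pm1$ lie over $k=\infty$. We set
\[
\Sigma=\{|\nu|=1\}\cup i\R\cup\{\infty\},\qquad D^\pm=\{\pm\im\lambda>0\}=\{\pm(1-|\nu|^2)\re\nu>0\}.
\]
The vector $v(\nu)=(\nu+1,\nu-1)^T$ satisfies $Xv=-i\lambda v$ and $\det(v(\nu),v(-\nu))=-4\nu$.

By \eqref{ric} and \eqref{nu}, $\D\log\nu^2=2m_1(\alpha-\bar\alpha)$. The characteristics are therefore
\begin{equation}\label{rot}
\nu(t)=\nu_0e^{i\tau(t)},\qquad \tau(t)=2m_1\int_0^t\rho\,dt'=\arg\alpha(t)-\arg\alpha(0).
\end{equation}
We call $\nu_0$ the \emph{label} of the characteristic. The spectral plane rotates rigidly while $\Sigma$ stays fixed. The points $\pm1$ over infinity and the points $\pm i$ where the cut meets the real axis are a quarter turn apart. This is the origin of the angle $\pi/2$.

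We next solve \eqref{lax} for the plane wave. In the gauge above, $R$ becomes $X/\lambda$, where $\lambda\sim k$ at infinity. Equations \eqref{ric} and \eqref{phase} show that $w_0-S_t/2$ is the coefficient of $k^{-1}$ in $F/\lambda$. Hence $V$ becomes
\[
(\gamma_1x+\gamma_0)X+im_1\rho\sigma_1,\qquad \gamma_1x+\gamma_0:=(F/\lambda)_+,\qquad \gamma_1=2m_1(k+\kappa)+m_2 .
\]
A direct calculation gives $\D X=\gamma_1X+im_1\rho[\sigma_1,X]$. Let $\xi(t;\zeta)$ solve the scalar linear equation $\D\xi+\gamma_1\xi=\gamma_0$ with $\xi(0;\zeta)=0$. Then
\begin{equation}\label{Phi0}
\Phi_0(x,t;\zeta)=e^{iS\sigma_3/2}\,e^{(x+\xi)X}\,e^{i\tau\sigma_1/2}
\end{equation}
is a matrix joint solution, holomorphic for all $\zeta\in\C^+$. We also need
\begin{equation}\label{psi0}
\psi_0(\nu):=\Phi_0v(\nu_0)=e^{iS\sigma_3/2}v(\nu)e^{-i\theta-i\tau/2},\qquad\theta=\lambda(x+\xi).
\end{equation}

\subsection{Jost functions, analyticity and symmetry}

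For an admissible solution, let $\phi_\pm(x,t;\nu)$ be the Jost solutions of $\phi_x=U\phi$, normalized by
\[
e^{i\lambda x}e^{-iS_\pm\sigma_3/2}\phi_\pm\to v(\nu),\qquad x\to\pm\infty .
\]
Let $\mu_\pm\in\widehat\C$ be the second component of $\phi_\pm$ divided by the first. Matrices act on such ratios by M\"obius maps, which we denote by a dot. The following proposition is proved in Appendix A.

\begin{prop}\label{jost}
The vectors $\phi_\pm$ are nonzero and jointly continuous for $\nu\in\overline{D^\mp}\setminus\{1,-1,\infty\}$, and holomorphic in $D^\mp$. The ratios $\mu_\pm$ extend continuously to $\R\times J\times\overline{D^\mp}$, with closures taken in $\widehat\C$. They satisfy
\begin{equation}\label{sym}
\mu_\pm(1)=0,\qquad\mu_\pm(-1)=\infty,\qquad\mu_\pm(-1/\bar\nu)=-1/\overline{\mu_\pm(\nu)} .
\end{equation}
If $u-\rho e^{iS_\pm}$ decays exponentially at some time, then at that time $\phi_\pm$ are holomorphic near $\Sigma\setminus\{1,-1,\infty\}$.
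\end{prop}

Wronskians do not depend on $x$, so
\begin{equation}\label{wr}
\det(\phi_-(\nu),\phi_-(-\nu))=-4\nu,\qquad\nu\in\Sigma\setminus\{1,-1,\infty\}.
\end{equation}
Up to normalization, the usual scattering coefficients are
\[
s_{22}=-\frac{\det(\phi_-(\nu),\phi_+(-\nu))}{4\nu},\qquad s_{21}=-\frac{\det(\phi_-(\nu),\phi_+(\nu))}{4\nu}.
\]
Thus $u(\cdot,t)$ is \emph{reflectionless} precisely when $\mu_+=\mu_-$ on $\Sigma$.

\subsection{Time evolution}

\begin{prop}\label{evol}
(a) Suppose that on a subinterval of $J$ the point $\nu(t)=\nu_0e^{i\tau(t)}$ stays in $D^\mp$, or stays on the unit circle without meeting $1$ or $-1$. Then a joint solution that is proportional to $\phi_\pm(x,t;\nu(t))$ at one time of the subinterval is so throughout it.

(b) For $|\nu_0|=1$, the chordal distance between $\mu_+(x,t;\nu(t))$ and $\mu_-(x,t;\nu(t))$ is independent of $(x,t)\in\R\times J$. It is zero if $\nu(t)\in\{1,-1\}$ for some $t\in J$.
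\end{prop}

\begin{proof}
(a) We treat $\phi_-$. On a compact time interval with $\nu(t)\in D^+$ we have $\im\lambda\ge c>0$ and $\|V\|\le C(1+|x|)$. Let $\chi$ be a joint solution equal to $\phi_-$ at time $t_1$. Gronwall's inequality in $t$ gives
\[
|\chi(x,t)|\le C'\exp\{-c|x|+C(1+|x|)|t-t_1|\},\qquad x\le0 .
\]
For $|t-t_1|<c/C$, both $\chi$ and $\phi_-$ tend to zero at $-\infty$, so their Wronskian vanishes. Finitely many such steps cover the interval.

A characteristic that stays in an open quadrant of the circle is a radial limit of characteristics in $D^+$, and the statement passes to the limit. The points $\pm i$ are included by continuity.

(b) For real finite $k$, the matrices $U$ and $V$ are skew-Hermitian, so the propagator of \eqref{lax} is unitary. By (a), the distance is independent of $x$ and locally constant in $t$ while $\nu(t)\neq\pm1$. By Proposition~\ref{jost}, it is continuous on $J$ and vanishes when $\nu(t)=\pm1$.
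\end{proof}

For $|\nu_0|<1$ we pull the ratios back to the origin:
\begin{equation}\label{pull}
\hat\mu_\pm(\nu_0)=\Phi(x,t;\zeta)^{-1}\cdot\mu_\pm(x,t;\nu_0e^{i\tau(t)}),\qquad \nu_0e^{i\tau(t)}\in D^\mp .
\end{equation}
The times allowed in \eqref{pull} form an interval, because $\tau$ is monotone and any two of its values differ by less than $\pi$. By Proposition~\ref{evol}(a), the right side does not depend on $(x,t)$. Thus $\hat\mu_\pm$ is a holomorphic map into $\widehat\C$ on the sector
\[
A_\pm=\{|\nu_0|<1:\ \nu_0e^{i\tau(t)}\in D^\mp\text{ for some }t\in J\}.
\]
In other words, the mere existence of the solution continues $\mu_\pm(0,0;\cdot)$ across the cut when $m_1\ne0$.

\section{Inverse scattering problem with zeros of arbitrary order}

\subsection{Riemann-Hilbert problem}

Let $k_j\in\C^+$ be distinct, let $\psi_j(k)$ be vectors holomorphic and nonzero at $k_j$, and put $\beta(k)=\prod_j\big((k-k_j)/(k-\bar k_j)\big)^{\ell_j}$. We seek a rational $2\times2$ matrix $M(k)$ with the following properties.
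\begin{itemize}
\item Analyticity: $M$ has no poles in $\im k\ge0$, and $\det M=\beta$.
\item Symmetry: $M(k)M(\bar k)^\dagger=\I$.
\item Zeros: $M\psi_j=O((k-k_j)^{\ell_j})$ at each $k_j$.
\item Normalization: $M=\I+M_1/k+O(k^{-2})$ at infinity.
\end{itemize}
This problem is unchanged if $\psi_j$ is multiplied by a nonvanishing holomorphic scalar.

Let $Y$ be the $2\times N$ matrix whose columns are the first $\ell_j$ Taylor coefficients of each $\psi_j$ at $k_j$, and let $y_1,y_2$ be its rows. For $0\le a<\ell_{j'}$ and $0\le b<\ell_j$ put
\begin{equation}\label{gram}
\Gamma_{(j',a),(j,b)}=\frac{1}{a!\,b!}\,\partial_{\bar l}^{\,a}\partial_k^{\,b}\,\frac{i\,\psi_{j'}(l)^\dagger\psi_j(k)}{k-\bar l}\bigg|_{l=k_{j'},\,k=k_j}.
\end{equation}
Let $\Lambda$ be the direct sum of the upper triangular Jordan blocks of sizes $\ell_j$ with eigenvalues $k_j$.

\begin{prop}\label{rh}
The matrix $\Gamma$ is positive definite, and the RH problem has the unique solution
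\begin{equation}\label{M}
M=\I-iY\Gamma^{-1}(k-\Lambda^\dagger)^{-1}Y^\dagger .
\end{equation}
\end{prop}

\begin{proof}
The columns of $Ye^{is\Lambda}$ are the Taylor coefficients of $\psi_je^{isk}$. Hence
\begin{equation}\label{lyap}
\Gamma=\int_0^\infty e^{-is\Lambda^\dagger}Y^\dagger Ye^{is\Lambda}ds,\qquad\Gamma\Lambda-\Lambda^\dagger\Gamma=iY^\dagger Y .
\end{equation}
So $\Gamma\ge0$, and $\ker\Gamma$ is a $\Lambda$-invariant subspace annihilated by $Y$. It contains no eigenvector of $\Lambda$, because $\psi_j(k_j)\ne0$. Therefore $\Gamma>0$.

The second identity in \eqref{lyap} gives
\[
MY(k-\Lambda)^{-1}=Y\Gamma^{-1}(k-\Lambda^\dagger)^{-1}\Gamma,\qquad \det M=\frac{\det(k-\Lambda)}{\det(k-\Lambda^\dagger)}=\beta .
\]
Thus $MY(k-\Lambda)^{-1}$ is regular in $\C^+$, which is equivalent to the conditions at the zeros. The symmetry follows from the same formula and $M(\bar k)^\dagger=\I+iY(k-\Lambda)^{-1}\Gamma^{-1}Y^\dagger$.

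If $M'$ is another solution, this expression for $M^{-1}$ shows that $M'M^{-1}$ has no poles in $\im k\ge0$. It has determinant one, so by symmetry it has no poles at all. Hence $M'=M$.
\end{proof}

The next lemma recovers the potential. It will also be used in Section 5.

\begin{lem}\label{dress}
Let $(u,w)$ solve Eq.~\eqref{eq}. Let $M=\I+M_1/k+\cdots$ be holomorphic near $k=\infty$ and smooth in $(x,t)$, with $M(k)M(\bar k)^\dagger=\I$. Suppose that
\[
\tilde U=(M_x+MU)M^{-1},\qquad\tilde V=(\D M+MV)M^{-1}
\]
extend to entire functions of $k$. Then
\begin{equation}\label{rec}
\tilde u=u+2i(M_1)_{12},\qquad\tilde w=w+im_1\tr(\sigma_3M_1)
\end{equation}
solves Eq.~\eqref{eq}, and $M$ maps joint solutions to joint solutions up to a scalar factor depending only on $t$.

The hypotheses hold for \eqref{M} if $k_j=g_t(\zeta_j)$ and each $\psi_j$ is a joint solution holomorphic near $\zeta_j$.
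\end{lem}

\begin{proof}
By symmetry $M_1$ is skew-Hermitian, so $\tilde w$ is real. Liouville's theorem gives $\tilde U=-ik\sigma_3+\tilde Q$, where $\tilde Q=Q+i[\sigma_3,M_1]$ is the potential matrix of $\tilde u$. By uniqueness, the series of $\tilde u$ is $\tilde R=MRM^{-1}$.

Now $V=FR+i\sigma_3(w+m_1Q)+O(1/k)$ and $\D M=-2m_1M_1+O(1/k)$. Therefore
\begin{align*}
\tilde V&=(F\tilde R)_++i\sigma_3(w+m_1Q)-2m_1M_1\\
&=(F\tilde R)_++i\sigma_3(\tilde w+m_1\tilde Q)-m_1(\tr M_1)\I .
\end{align*}
The last term depends only on $t$, since $\tr\tilde U=0$ makes $\det M$ independent of $x$. The pair $\tilde U,\tilde V$ is compatible, being a gauge transform of $U,V$. This proves the first part.

For the last assertion, complete $\psi_j$ to an invertible matrix joint solution $\Psi$. Then $M\Psi=E\,\mathrm{diag}((\zeta-\zeta_j)^{\ell_j},1)$, where $E$ is holomorphic near $\zeta_j$ and invertible because $\det M=\beta$. The diagonal factor is annihilated by $\partial_x$ and $\D$. So $\tilde U=E_xE^{-1}$ and $\tilde V=(\D E)E^{-1}$ are regular at $k_j$, and by symmetry also at $\bar k_j$.
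\end{proof}

\subsection{Soliton solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
With $g_t$ and $\Phi_0$ given by \eqref{flow} and \eqref{Phi0}, take
\begin{equation}\label{data}
k_j=g_t(\zeta_j),\qquad\psi_j(k)=\Phi_0(x,t;\zeta)c_j(\zeta),\qquad\zeta=g_t^{-1}(k).
\end{equation}
Then $M_1=-iH$ with $H=Y\Gamma^{-1}Y^\dagger\ge0$, and Lemma~\ref{dress} gives \eqref{sol}. By \eqref{lyap}, $|u-u_0|=2|H_{12}|\le\tr H=2\sum_j\ell_j\im k_j$.
\end{proof}

The \emph{multi-pole solutions on $J$} are those for which each $\zeta_j$ has a label $\nu_j$, $|\nu_j|<1$, such that
\begin{equation}\label{multi}
\psi_j=\psi_0(\nu)+b_j(\zeta)\psi_0(-\nu),\qquad \re\big(\nu_je^{i\tau(t)}\big)>0\ \text{ for all }t\in J .
\end{equation}
Here $\nu=\nu(k)$ is the branch near $\nu_je^{i\tau}$, and $b_j$ is a polynomial of degree less than $\ell_j$ with $b_j(\zeta_j)\ne0$.

\begin{prop}\label{fwd}
A multi-pole solution on $J$ is admissible and reflectionless.
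\end{prop}

\begin{proof}
Up to nonvanishing scalars, $e^{-iS\sigma_3/2}\psi_j$ equals each of
\[
v(\nu)+b_je^{2i\theta}v(-\nu),\qquad v(-\nu)+b_j^{-1}e^{-2i\theta}v(\nu).
\]
Since $\im\lambda>0$ at $k_j$, the Taylor coefficients of the first vector tend to those of $v(\nu)$ as $x\to+\infty$. Those of the second tend to those of $v(-\nu)$ as $x\to-\infty$. The convergence is exponential, with all $x$-derivatives, locally uniformly in $t$.

Formula \eqref{M} is smooth in these coefficients. So $e^{-iS\sigma_3/2}Me^{iS\sigma_3/2}$ tends at the same rate to the solution $M^\pm$ of the RH problem with data $v(\pm\nu)$, and $ue^{-iS}$ tends to $\rho_\pm=\rho+2i(M^\pm_1)_{12}$.

The matrices $M^\pm$ do not depend on $x$. Lemma~\ref{dress}, applied with $\psi_j=\psi_0(\pm\nu)$, shows that $M^\pm X(M^\pm)^{-1}$ is $X$ with its off-diagonal entries replaced by $\rho_\pm$ and $-\bar\rho_\pm$. Taking determinants gives $\rho_\pm=\rho e^{i\delta_\pm}$ with real $\delta_\pm$. Hence $u$ is admissible with $\omega_\pm=\omega+\delta_\pm$, and there are scalars $a_\pm$ such that
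\begin{equation}\label{apm}
M^\pm v(\nu)=a_\pm(\nu)e^{i\delta_\pm\sigma_3/2}v(\nu).
\end{equation}
On $\Sigma\setminus\{0,1,-1,\infty\}$, a solution is determined by its asymptotics at either end. Therefore
\begin{equation}\label{jm}
Me^{iS\sigma_3/2}v(\nu)e^{-i\lambda x}=a_+\phi_+=a_-\phi_- ,
\end{equation}
and $\mu_+=\mu_-$ on $\Sigma$.
\end{proof}

\section{Completeness of the multi-pole solutions}

Throughout this section $u$ is an admissible solution on $J$. Eq.~\eqref{eq} is autonomous, so we may move the origin of time within a proof.

\subsection{Vanishing of the reflection coefficient}

\begin{prop}\label{van}
Under condition (ii) or (iii) of Theorem~\ref{T2}, $u$ is reflectionless at some time.
\end{prop}

\begin{proof}
Assume (ii). Choose the origin of time and a small $\eta>0$ so that $\tau(J)\supset[-\frac\pi4-\eta,\frac\pi4+\eta]$. The labels with $|\arg\nu_0|\le\frac\pi4+\eta$ on the unit circle reach $\nu=1$ during $J$. By Proposition~\ref{evol}(b),
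\begin{equation}\label{arc}
\mu_+(0,0;\nu_0)=\mu_-(0,0;\nu_0)\qquad\text{for }|\nu_0|=1,\ |\arg\nu_0|\le\tfrac\pi4+\eta .
\end{equation}

The sector
\[
B=\{0<|\nu_0|<1,\ |\arg\nu_0-\tfrac\pi2|<\tfrac\pi4+\eta\}
\]
lies in $A_+\cap A_-$, as the two values $\tau=\pm(\frac\pi4+\eta)$ show. Consider its boundary arc $|\nu_0|=1$, $|\arg\nu_0-\frac\pi4|<\eta$. Near this arc $\hat\mu_-=\mu_-(0,0;\cdot)$, which is continuous up to the arc.

To find the boundary values of $\hat\mu_+$, use \eqref{pull} at the time $t_1$ with $\tau(t_1)=\frac\pi4+\eta$. Between the times $0$ and $t_1$, the characteristics from the arc have argument in $(\frac\pi4-\eta,\frac\pi2+2\eta)$, so they avoid $\pm1$. Hence $\Phi(0,t_1;\zeta)$, and with it $\hat\mu_+$, is continuous up to the arc. By Proposition~\ref{evol}(a), the boundary value of $\hat\mu_+$ is $\mu_+(0,0;\cdot)$.

By \eqref{arc}, the maps $\hat\mu_+$ and $\hat\mu_-$ thus have the same continuous boundary values on an arc. Applying the reflection principle to their difference in a local chart, we get $\hat\mu_+=\hat\mu_-$ on $B$.

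When $|\tau(t)|\le\pi/4$, the segment $i(0,1)$ has its labels in $B$. By \eqref{pull} and continuity, at such times $\mu_+=\mu_-$ on $i[0,1]$. In particular this holds at $\nu=i$. Proposition~\ref{evol}(b) then extends \eqref{arc} to the labels with $|\arg\nu_0-\frac\pi2|\le\frac\pi4$.

The same reasoning applies to $-B$, with $\nu=-1$ in place of $\nu=1$ and with $\mu_\pm$ interchanged. So at $t=0$ we have $\mu_+=\mu_-$ on the unit circle and on $i[-1,1]$. The symmetry \eqref{sym} gives the rest of $\Sigma$.

Now assume (iii), with exponential decay at $t=0$. Then $\det(\phi_-,\phi_+)$ is holomorphic near the connected set $\Sigma\setminus\{1,-1,\infty\}$. By Proposition~\ref{evol}(b) it vanishes on $e^{-i\tau(J)}\setminus\{1\}$, which contains an arc because $m_1\ne0$. So it vanishes identically.
\end{proof}

\begin{prop}\label{rat}
If $u$ is reflectionless at one time, it is so at every time in $J$. The ratios $\mu_\pm$ are then restrictions of one rational function $\mu(x,t;\nu)$, and
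\begin{equation}\label{trans}
\mu(x,t;\nu_0e^{i\tau})=\Phi(x,t;\zeta)\cdot\mu(0,0;\nu_0),\qquad|\nu_0|<1 .
\end{equation}
\end{prop}

\begin{proof}
At a reflectionless time, $\mu_\pm$ combine into a continuous map $\widehat\C\to\widehat\C$ that is holomorphic off $\Sigma$. By Morera's theorem it is rational.

Take this time as the origin. By the identity theorem, $\hat\mu_\pm=\mu(0,0;\cdot)$ on $A_\pm$. So \eqref{pull} gives \eqref{trans} for $\mu_\pm$ on their half-discs, and hence $\mu_+=\mu_-$ on $i(-1,1)$ at every time. Proposition~\ref{evol}(b) and \eqref{sym} cover the rest of $\Sigma$. Since every time is now reflectionless, \eqref{trans} holds for any choice of origin.
\end{proof}

\subsection{Reconstruction from the discrete spectrum}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{fwd}, \ref{van} and \ref{rat}, it remains to identify an admissible solution whose ratio $\mu$ is rational.

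\emph{Step 1: the eigenvalues.} Fix $(x,t)$ and write $\mu=P_2/P_1$, where $P=(P_1,P_2)^T$ is a pair of coprime polynomials of maximal degree $d$. By \eqref{sym},
\begin{equation}\label{Psym}
P(\nu)=\mathrm{const}\cdot\nu^d\sigma_0\overline{P(-1/\bar\nu)} .
\end{equation}
The polynomial $W(\nu)=\det(P(\nu),P(-\nu))$ is odd and satisfies $W(\nu)=\mathrm{const}\cdot\nu^{2d}\,\overline{W(-1/\bar\nu)}$.

On $\Sigma\setminus\{1,-1,\infty\}$, the vector $\phi_-$ is a continuous nonzero multiple of $P$. Hence \eqref{wr} and \eqref{sym} show that $W$ has a simple zero at $0$ and no other finite zero on $\Sigma$. By its symmetry, $W$ has degree $2d-1$. Its remaining zeros form quartets $\pm\nu_j(t)$, $\pm1/\overline{\nu_j(t)}$ of multiplicity $\ell_j$, where $|\nu_j(t)|<1$ and $\re\nu_j(t)>0$. With $N=\sum\ell_j$, we obtain
\[
d=2N+1 .
\]

The matrix $\Phi$ in \eqref{trans} is the same for $\nu_0$ and $-\nu_0$. So the zeros in the disc move along characteristics, independently of $x$ and with fixed multiplicities. They never meet the imaginary axis. Therefore $\nu_j(t)=\nu_je^{i\tau(t)}$, and the inequality in \eqref{multi} holds. Let $k_j=g_t(\zeta_j)$ be the corresponding points of $\C^+$.

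\emph{Step 2: removal of the eigenvalues.} Let $\hat P$ be $P$ at $(x,t)=(0,0)$, and put $\phi(\nu)=\Phi\hat P(\nu_0)$. This is a nowhere vanishing joint solution in the disc, with ratio $\mu$. Let $M$ solve the RH problem whose data are $\phi$ near the points $\nu_j(t)$, with orders $\ell_j$. By Lemma~\ref{dress}, $M$ transforms $(u,w)$ into a solution $(u_0,w_0)$. We claim that this is a plane wave.

Since $W$ vanishes to order $\ell_j$ at $\nu_j(t)$, the vector $M\phi$ vanishes to at least that order at both $\nu_j(t)$ and $-\nu_j(t)$. The matrix $T=\prod_j(k-\bar k_j)^{\ell_j}M$ is a monic polynomial in $k$ of degree $N$. The symmetry of $M$ and $\det M=\beta$ give $T(k)=\sigma_0\overline{T(\bar k)}\sigma_0^{-1}$. Together with \eqref{Psym}, this shows that the polynomial vector
\[
(1-\nu^2)^N\,T(k(\nu))\,P(\nu)
\]
vanishes to order at least $\ell_j$ at all four points of each quartet. It has degree at most $4N+1$, and we have found $4N$ zeros. So $M\cdot\mu$ has degree at most one.

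Because $M(\infty)=\I$, the function $M\cdot\mu$ vanishes at $1$ and has a pole at $-1$. Thus
\[
M\cdot\mu=c(x,t)\,y,\qquad y=\frac{\nu-1}{\nu+1},\qquad c\ne0 .
\]
Evaluation at $\nu=0$ shows that $c$ is smooth. The ratio $cy$ satisfies the Riccati equation of $u_0$. Since $2i(k-\kappa)=\rho(y+y^{-1})$, that equation reads
\[
c_xy=-\bar u_0+2i\kappa cy+\rho c(1+y^2)-u_0c^2y^2 .
\]
Comparing powers of $y$ gives $\bar u_0=\rho c$, $u_0c=\rho$ and $c_x=2i\kappa c$. Hence $c=e^{-iS}$ and $u_0=\rho e^{iS}$ with $S=-2\kappa x+\omega(t)$ real. Moreover $M\phi(\nu)$ is parallel to $\psi_0(\nu)$.

\emph{Step 3: the inverse transformation.} Choose a constant vector $e_j$ not parallel to $\hat P(\nu_j)$, and put $\chi_j=\Phi e_j$. By Lemma~\ref{dress}, up to a factor depending only on $t$,
\[
M\chi_j=B_j^+(\zeta)\psi_0(\nu)+B_j^-(\zeta)\psi_0(-\nu),
\]
where $B_j^\pm$ are holomorphic near $\zeta_j$. The vectors $\beta^{-1}M\phi(\pm\nu)$ are holomorphic at $k_j$ and parallel to $\psi_0(\pm\nu)$. At $k_j$ the vectors $\phi(\nu)$ and $\phi(-\nu)$ are parallel, so
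\[
\det\big(\beta^{-1}M\phi(\pm\nu),M\chi_j\big)=\det(\phi(\pm\nu),\chi_j)\neq0 .
\]
It follows that $B_j^+(\zeta_j)B_j^-(\zeta_j)\ne0$. Let $b_j$ be the Taylor polynomial of $B_j^-/B_j^+$ at $\zeta_j$ of order $\ell_j-1$.

The adjugate $M'=\beta M^{-1}$ has the analyticity, symmetry and normalization required in the RH problem, and $M'(M\chi_j)=\beta\chi_j$. By uniqueness, $M'$ is the matrix \eqref{M} for the data \eqref{multi}. The traceless part of $M_1'$ is minus that of $M_1$, so by \eqref{rec} it transforms $(u_0,w_0)$ back into $(u,w)$. Hence $u$ is a multi-pole solution.

The parameters $\alpha(0),\omega(0),\nu_j,\ell_j,b_j$ were all computed from $u(\cdot,0)$. The only remaining freedom is the function $\omega(t)$, which is the gauge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(a) For $\alpha(0)=iq_0$, formulas \eqref{flow} and \eqref{rot} give
\[
\tau(t)=\arctan\Big(2m_1q_0\int_0^te^{m_2t'}dt'\Big).
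\]
The integral takes both signs and is unbounded, so $\Theta(\R)>\pi/2$.

For $m_2=0$ we have $\Theta((-T,T))=2\arctan(2|m_1|q_0T)$, and Theorems \ref{T2} and \ref{T3} give the threshold. Also $\tau(\R)=(-\frac\pi2,\frac\pi2)$, so the inequality in \eqref{multi} holds on $\R$ exactly when $\nu_j\in(0,1)$, that is, $\zeta_j\in i(q_0,\infty)$. The theta condition of Appendix B then gives $q_+=q_-$.

(b) Necessity is Theorem~\ref{T2}(iii). Conversely, the ratio $\mu$ of a reflectionless datum is rational by Morera's theorem. Steps 1--3, read at $t=0$, use only the equation $\phi_x=U\phi$, and they represent the datum by \eqref{sol} and \eqref{multi}. Proposition~\ref{fwd} gives an admissible solution while the eigenvalues stay off the cut. Step 1 shows that admissibility is impossible once one of them reaches it.

Finally, \eqref{sol} is real analytic in $x$. So it cannot agree with a plane wave outside a compact set unless it agrees everywhere.
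\end{proof}

\section{Solutions with nonzero reflection}

This section proves Theorem~\ref{T3}. As in \cite{BM} we put a jump on a circle, but here the circle passes through the branch points and moves with the flow. Since $J$ is open and $\Theta(J)\le\pi/2$, we can choose the origin of time so that $|\tau|<\pi/4$ on $J$. Fix a plane wave $u_0$ with branch point $\alpha$.

\subsection{Riemann-Hilbert problem on a moving circle}

Let $\Omega_0=\{|\zeta-\kappa(0)|<\rho(0)\}=\{\re\nu_0^2<0\}$ and $\Omega_t=g_t(\Omega_0)$. On these sets we use the branch $\frac\pi4<\arg\nu_0<\frac{3\pi}4$.

Because $|\tau|<\pi/4$, the rotated closed sector avoids $\nu=\pm1$. Thus $\Omega_t$ is a bounded disc, symmetric about $\R$. The matrix $\Phi_0$ is holomorphic near $\overline{\Omega_0}$, with $\Phi_0(\bar\zeta)^\dagger=\Phi_0(\zeta)^{-1}$, and $\lambda(\bar k)=\overline{\lambda(k)}$ in $\Omega_t$.

The two boundary rays of the rotated sector also avoid the imaginary axis. Hence $\alpha$, $\bar\alpha$ and the two real points of $\partial\Omega_t$ divide this circle into four arcs, on each of which the sign of $\im\lambda$ is constant and independent of $t$. If $d(k)$ is the distance to these four points, then \eqref{nu} gives
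\begin{equation}\label{dist}
|\im\lambda|\ge c\,d(k)\quad\text{on }\partial\Omega_t ,
\end{equation}
with $c>0$ locally uniform in $t$.

For a small constant $\eta>0$, define in $\Omega_t$
\begin{gather*}
r(\zeta)=\eta\exp\Big\{-\Big(1-\frac{(\zeta-\kappa(0))^4}{\rho(0)^4}\Big)^{-1/2}\Big\},\\
\N=r(\zeta)\,\psi_0(-\nu)\psi_0(-\nu)^T\sigma_0,\qquad\N^*(k)=\N(\bar k)^\dagger .
\end{gather*}
The function $r$ vanishes to infinite order at the four points. So $\N$ and $\N^*$ are holomorphic in $\Omega_t$, smooth on its closure, and flat at those points. Since $\Phi_0^T\sigma_0=\sigma_0\Phi_0^{-1}$, the matrices $\Phi_0^{-1}\N\Phi_0$ and $\Phi_0^{-1}\N^*\Phi_0$ depend only on $\zeta$. So does $s=\tr(\N\N^*)$, and we fix $\eta$ so that $|s|<1/2$.

In the basis $e^{iS\sigma_3/2}v(\nu)$, $e^{iS\sigma_3/2}v(-\nu)$ we have
\begin{equation}\label{tri}
\N=\begin{pmatrix}0&0\\n&0\end{pmatrix},\qquad\N^*=\begin{pmatrix}0&n^*\\0&0\end{pmatrix},\qquad s=nn^* .
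\end{equation}
The scalars $n$ and $n^*$ depend on $x$ only through the factors $e^{2i\lambda x}$ and $e^{-2i\lambda x}$, respectively.

We seek $M$ holomorphic off $\partial\Omega_t$, with $M(\infty)=\I$ and
\begin{equation}\label{jump}
M_{\rm out}=M_{\rm in}G,\qquad G=\begin{cases}\I+\N,&\im\lambda>0,\\ \I-\N^*,&\im\lambda<0 .\end{cases}
\end{equation}
The jump is smooth, $\det G=1$, and $G(k)G(\bar k)^\dagger=\I$.

We use the following classical facts \cite{CG,XZhou}. For a smooth jump of determinant one on a circle, the associated singular integral operator is Fredholm of index zero. It is invertible if the homogeneous problem, with $M=O(1/k)$, has only the zero solution. In that case $M$ is smooth up to the circle and depends smoothly on parameters.

For a homogeneous solution of \eqref{jump}, the product $M(k)M(\bar k)^\dagger$ has no jump and vanishes at infinity, so it is zero. Then $M=0$ on the real axis, both inside and outside the circle, and hence $M\equiv0$. So \eqref{jump} is uniquely solvable for all $(x,t)\in\R\times J$. Liouville's theorem gives $\det M=1$ and $M(k)M(\bar k)^\dagger=\I$.

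In the variable $\zeta$, the matrix $M\Phi_0$ has a jump on the fixed circle $\partial\Omega_0$, and this jump is independent of $(x,t)$. Thus $\tilde U$ and $\tilde V$ are entire. Lemma~\ref{dress} yields a smooth solution $u=u_0+2i(M_1)_{12}$ on $\R\times J$.

\subsection{Boundary conditions and reflection}

For a matrix $E$ write $\check E=e^{-iS\sigma_3/2}Ee^{iS\sigma_3/2}$. By \eqref{dist} and flatness, on the arcs where $x\im\lambda>0$ we have
\[
\|\check\N\|\le C_j\,d(k)^je^{-2c|x|d(k)}=O(|x|^{-j})\quad\text{for every }j.
\]
The same holds for $\check\N^*$ on the arcs where $x\im\lambda<0$. These $O(|x|^{-\infty})$ bounds persist under differentiation in $x$ and along the circle, locally uniformly in $t$.

As $x\to+\infty$, it follows that $\check G=\I+O(x^{-\infty})$. The Neumann series gives $\check M=\I+O(x^{-\infty})$, so $u-u_0=O(x^{-\infty})$ with all $x$-derivatives.

For $x\to-\infty$, replace $M_{\rm in}$ by $M_{\rm in}L$, where
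\[
L=(1+s)^{-1/2}(\I+\N-\N^*).
\]
This matrix is holomorphic in $\Omega_t$ and has determinant one. In the basis of \eqref{tri}, the new jump $L^{-1}G$ is
\[
\frac1{\sqrt{1+s}}\begin{pmatrix}1+s&n^*\\0&1\end{pmatrix}\ \ (\im\lambda>0),\qquad
\frac1{\sqrt{1+s}}\begin{pmatrix}1&0\\-n&1+s\end{pmatrix}\ \ (\im\lambda<0).
\]
Consequently
\[
\check L^{-1}\check G=e^{\varrho X}+O(|x|^{-\infty}),\qquad \varrho=\operatorname{sgn}(\im\lambda)\,\frac{i\log(1+s)}{2\lambda}.
\]
The function $\varrho$ is smooth on the circle, independent of $x$, and satisfies $\varrho(\bar k)=\overline{\varrho(k)}$.

Let $A(k)=A_1/k+\cdots$ be the scalar Cauchy integral with $A_{\rm out}-A_{\rm in}=\varrho$. By symmetry $A_1$ is real. The limiting problem is solved by $M^\infty=e^{iA_1\sigma_3}e^{AX}$, and the Neumann series shows that the modified $\check M$ equals $(\I+O(|x|^{-\infty}))M^\infty$. Since $(M_1^\infty)_{12}=\rho e^{iA_1}\sin A_1$, we obtain
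\[
u=e^{2iA_1}u_0+O(|x|^{-\infty}),\qquad x\to-\infty,
\]
again with all $x$-derivatives. Hence $u$ is admissible.

Finally let $k\in\Omega_t$ be real. The two limits show that $\phi_+$ is proportional to $M_{\rm in}\psi_0(\nu)$ and that $\phi_-$ is proportional to $M_{\rm in}L\psi_0(\nu)$. These vectors are independent because $n\neq0$. So the reflection coefficient is nonzero on $\Omega_t\cap\R$ for every $t\in J$. This proves Theorem~\ref{T3}. \qed

\section{Conclusions and discussions}

We have constructed the reflectionless solutions of the full ifoNLS equation with zeros of any order. On an open time interval they are all the admissible solutions exactly when the branch point turns by more than $\pi/2$. Two effects combine to produce this threshold. The reflection coefficient vanishes on the characteristics that escape to infinity, and it is analytic in the sector swept by the cut. After a quarter turn, the arc of escaping characteristics overlaps the boundary of that sector.

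Two cases are not decided here. Theorem~\ref{T3} does not cover an interval that contains an endpoint and has $\Theta(J)=\pi/2$ exactly. Also, Theorem~\ref{T1} allows a zero at the branch point, as for rogue waves, but the classification does not extend to decay slower than \eqref{bc}.

\section*{Appendix A: Proof of Proposition \ref{jost}}

We treat $\phi_-$; the other case is the same. Put $\Delta=e^{-iS_-\sigma_3/2}Qe^{iS_-\sigma_3/2}-\rho\sigma_0$. The vector $\varphi=e^{i\lambda x}e^{-iS_-\sigma_3/2}\phi_-$ is defined by
\begin{gather*}
\varphi(x)=v(\nu)+\int_{-\infty}^x\mathcal K(x-x')\Delta(x')\varphi(x')\,dx',\\
\mathcal K(s)=e^{s(X+i\lambda)}=\I+\frac{e^{2i\lambda s}-1}{2i\lambda}(X+i\lambda).
\end{gather*}
For $s\ge0$ and $\im\lambda\ge0$ we have $\|\mathcal K(s)\|\le C(1+s)$, and $\|\mathcal K(s)\|\le C$ when $k$ is large. By \eqref{bc}, $(1+|x|)\|\Delta\|$ has an integrable majorant on each half-line $(-\infty,x_0]$, locally uniformly in $t$. So the Neumann series converges uniformly for bounded $\nu\in\overline{D^+}\setminus\{1,-1\}$. This gives joint continuity, including at $\nu=0$, and holomorphy in $D^+$. The solution is nonzero because $v(\nu)\ne0$.

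As $\nu\to1$ we have $\mathcal K(s)=\mathrm{diag}(1,e^{2i\lambda s})+o(1)$ uniformly in $s\geq0$, and $v\to(2,0)^T$. Since $\Delta$ is off-diagonal, the first iterate equals
\[
\int_{-\infty}^xe^{2i\lambda(x-x')}\Delta(x')v(1)\,dx'+o(1).
\]
One integration by parts shows that it tends to zero, uniformly for $x\le x_0$ and locally uniformly in $t$. The Volterra resolvent is bounded, so $\varphi\to(2,0)^T$ and $\mu_-\to0$.

If $\phi$ solves the spectral problem at $k$, then $\sigma_0\bar\phi$ solves it at $\bar k$. The map $\nu\mapsto-1/\bar\nu$ preserves $D^\pm$ and sends $(k,\lambda)$ to $(\bar k,-\bar\lambda)$. Moreover $\sigma_0\overline{v(\nu)}=\bar\nu\,v(-1/\bar\nu)$. This proves the symmetry in \eqref{sym}, which in turn gives continuity at $-1$ and $\infty$.

If $\|\Delta\|\le Ce^{-a|x|}$ for $x\le0$, the Neumann series also converges for $\im\lambda>-a/2$. This proves the last assertion. \qed

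\section*{Appendix B: Trace formula and theta condition}

Consider a multi-pole solution on $J$, and let $z_j(t)$ be the value of $z$ at $\nu_je^{i\tau}$. Then $\im z_j>0$ and $|z_j|>\rho$.

The functions $a_\pm$ in \eqref{apm} are holomorphic in the closed unit disc and unimodular on its boundary. Taking determinants gives $a_\pm(\nu)a_\pm(-\nu)=\beta$. Also $a_\pm$ vanishes to order at least $\ell_j$ at $\pm\nu_je^{i\tau}$, so it is a Blaschke product with exactly these zeros. Evaluating \eqref{apm} at $\nu=1$, where $z=\infty$, gives
\[
a_+=e^{-i\delta_+/2}\prod_j\Big(\frac{z-z_j}{z-\bar z_j}\Big)^{\ell_j},\qquad
a_-=e^{-i\delta_-/2}\prod_j\Big(\frac{z+\rho^2/z_j}{z+\rho^2/\bar z_j}\Big)^{\ell_j}.
\]
By \eqref{jm}, $s_{22}=\beta/(a_-(\nu)a_+(-\nu))=a_+(\nu)/a_-(\nu)$. This is the trace formula
\[
s_{22}=e^{-i(\omega_+-\omega_-)/2}\prod_j\left[\frac{(z-z_j)(z+\rho^2/\bar z_j)}{(z-\bar z_j)(z+\rho^2/z_j)}\right]^{\ell_j}.
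\]
In particular, $\ell_j$ is the order of the zero of $s_{22}$ at $z_j$.

At $\nu=-1$, where $z=0$, equation \eqref{apm} gives $a_\pm=e^{i\delta_\pm/2}$. This yields the theta condition
\[
\omega_+(t)-\omega_-(t)=4\sum_j\ell_j\arg z_j(t)\pmod{2\pi}.
\]

\end{document}
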